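# A short proof of global existence for the inviscid three-dimensional quasi-geostrophic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novack proved that the inviscid quasi-geostrophic system on the half-space has a global weak solution for boundary data in $L^p$, $4/3<p\le\infty$, and interior data in $L^q$, $6/5<q\le3$. We give a short proof of the full theorem, including the forcing and the $BMO$ cases. The two unknowns are combined into one measure, which is moved by an explicit time-stepping scheme. A single potential estimate gives both the consistency and the compactness of the scheme. The deepest result used is the Hardy–Littlewood–Sobolev inequality. One further paragraph extends the theorem to the critical exponents $p=4/3$ and $q=6/5$.

## 1. Introduction

### The theorem

Write $X=(z,x)\in\mathbb R\times\mathbb R^2$, $H=\{z>0\}$, $\bar\nabla=(0,\partial_{x_1},\partial_{x_2})$ and $(\xi_0,\xi_1,\xi_2)^\perp=(0,-\xi_2,\xi_1)$. The system is

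$$
(\partial_t+v^\perp\cdot\bar\nabla)\,\omega=f_L\quad\text{in }H,\qquad
(\partial_t+v^\perp\cdot\bar\nabla)\,\theta=f_\nu\quad\text{on }\partial H=\mathbb R^2,
$$

where $v=\nabla\Psi$, $\omega=\Delta\Psi$ and $\theta=\partial_\nu\Psi=-\partial_z\Psi|_{z=0}$. The last two relations have their usual weak meaning:

$$
\int_H v\cdot\nabla\varphi=\int_{\partial H}\theta\varphi-\int_H\omega\varphi
\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^3).\tag{1}
$$

Let $F$ solve $\Delta F=f_L$, $\partial_\nu F=f_\nu$ in the same sense. Following [PV] and [N, Definition 1.1], a gradient field $v\in L^2_{\rm loc}([0,\infty)\times\overline H)$ is a *global weak solution* if, for all $\varphi\in C_c^\infty(\mathbb R^4)$,

$$
\int_0^\infty\!\!\int_H\Big(v\cdot(\partial_t+v^\perp\cdot\bar\nabla)\nabla\varphi+\nabla F\cdot\nabla\varphi\Big)\,dX\,dt
+\int_H (v\cdot\nabla\varphi)\big|_{t=0}\,dX=0.\tag{2}
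$$

**Theorem 1** (Novack [N, Theorem 1.1]). *Let $4/3<p\le\infty$ and $6/5<q\le3$. Let $\theta_0\in L^p(\mathbb R^2)$, $\omega_0\in L^q(H)$ and, for every $T>0$,*

$$
f_\nu\in L^1\big(0,T;L^{4/3}\cap L^p(\mathbb R^2)\big),\qquad f_L\in L^1\big(0,T;L^{6/5}\cap L^q(H)\big).
$$

*If $p=\infty$, assume also that $\theta_0\in L^{\tilde p}$ for some finite $\tilde p$. If $q=3$, assume also that $\omega_0\in L^{\tilde q}$ for some $\tilde q\in(6/5,3)$. Then there is a global weak solution with $\theta(0)=\theta_0$ and $\omega(0)=\omega_0$ such that, for all $t\ge0$,*

$$
\begin{aligned}
&\|v(t)\|_{L^{3p/2}(H)+L^{3q/(3-q)}(H)}+\|\theta(t)\|_p+\|\omega(t)\|_q\\
&\qquad\le C(p,q)\Big(\|\theta_0\|_p+\|\omega_0\|_q+\int_0^t\big(\|f_\nu\|_p+\|f_L\|_q\big)\,ds\Big).
\end{aligned}\tag{3}
$$

*In the norm of $v$, a space with infinite exponent stands for $BMO$.*

### Previous results

Puel and Vasseur [PV] introduced the formulation (2) and proved existence for finite-energy data with $p=q=2$. They also allow variable stratification, which is not considered in [N] or here.

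The only proof of Theorem 1 that I know is Novack's. It regularizes the data and adds critical dissipation on the boundary. The resulting problem is solved by adapting the global regularity theory of [NV1], which uses De Giorgi iteration, a Besov bootstrap and a continuation criterion. The passage to the limit uses $L^r$ theory for the Neumann problem, a Hodge decomposition with $H^3$ bounds, and the Aubin–Lions lemma. Novack remarks that stronger dissipation, as in [PV], or a regularized velocity, as in [NV2], could replace [NV1]. One then still has to solve a nonlinear approximate equation and pass to the limit.

When $\omega=0$ and $f_L=0$, the system reduces to the surface quasi-geostrophic equation (SQG). There, existence is due to Resnick [R] for $p=2$ and to Marchand [M] for $p>4/3$. De Rosa, Latocca and Park [DLP] reached $p=4/3$ on the torus by vanishing viscosity; see also [DY]. Constantin, Ignatova and Nguyen [CIN] reached the Lorentz space $L^{4/3,2}$ with a regularized velocity law. These results do not cover interior vorticity.

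### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. It is simpler than the approaches above in three ways.

* **No approximate nonlinear PDE is solved.** The approximations are given by a one-line recursion, (16). The data and the forcing are not smoothed.
* **The boundary and the interior are treated together.** They form one measure $\mu$ on $\mathbb R^3$, and $v$ is its Newtonian field. No singular integrals, trace theorems or Hodge projection are needed.
* **One estimate controls the limit.** The bound (8) gives both the compactness of $\mu\mapsto v$ and the consistency of the recursion.

The proof does not use the $L^{4/3}$ assumption on $f_\nu$ when $p<\infty$, or the $L^{6/5}$ assumption on $f_L$ when $q<3$. It also gives the following extension, which to my knowledge is new for the three-dimensional system.

**Theorem 2.** *Theorem 1 holds for all $4/3\le p\le\infty$ and $6/5\le q\le3$.*

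The individual ideas have classical sources. Viewing boundary temperature as a sheet of potential vorticity goes back to Bretherton [B]. The recursion combines the Euler–Peano polygon method with the mollified velocity of vortex-blob methods. The cancellation in (13) is the one behind the reformulation in [PV]. The gain of a factor $|X-Y|$ from the test function is familiar from Friedrichs' commutator lemma and from Delort [D] and Schochet [S]. The $BMO$ estimate is a case of a result of Adams [A], and we include its proof. Theorem 2 uses the principle, exploited for SQG in [DLP, CIN], that transport prevents concentration.

### Tools

Besides basic real analysis and ODE theory, we use two textbook facts. The first is the Hardy–Littlewood–Sobolev inequality [LL, Theorem 4.3]:

$$
\big\||\cdot|^{\alpha-d}*g\big\|_{L^b(\mathbb R^d)}\le C\|g\|_{L^a(\mathbb R^d)}
\qquad\text{if }1<a<b<\infty,\quad \frac1b=\frac1a-\frac\alpha d.\tag{4}
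$$

For the second, let $K(X)=-X/(4\pi|X|^3)$, so that $\operatorname{curl}K=0$ and $-\operatorname{div}K=\delta_0$ in $\mathbb R^3$. Fix a smooth radial $\rho\ge0$ supported in the unit ball with $\int\rho=1$, and put $\rho_\varepsilon=\varepsilon^{-3}\rho(\cdot/\varepsilon)$. Newton's theorem says that

$$
(\rho_\varepsilon*K)(X)=K(X)\int_{|Y|<|X|}\rho_\varepsilon(Y)\,dY.\tag{5}
$$

It follows by applying the divergence theorem to the radial field $\rho_\varepsilon*K$.

## 2. One measure and one estimate

In Sections 2–4 we assume $4/3<p<\infty$ and $6/5<q<3$. Constants may depend on $p$, $q$ and $\rho$. The letter $B$ denotes a ball in $\mathbb R^3$, and $C_B$ may depend on its radius but not on its centre.

To $(\theta,\omega)\in L^p(\mathbb R^2)\times L^q(H)$ we associate the locally finite signed measure on $\mathbb R^3$

$$
\mu=[\theta,\omega]:=2\theta(x)\,\delta_0(dz)\,dx-\omega(|z|,x)\,dz\,dx,
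\qquad \|\mu\|:=\|\theta\|_p+\|\omega\|_q .
$$

The two parts are mutually singular, so $\mu$ determines $(\theta,\omega)$. These measures form a separable reflexive Banach space $E\cong L^p\times L^q$. By Hölder's inequality, $|\mu|(B)\le C_B\|\mu\|$. For $0<\varepsilon\le\infty$, put

$$
N_\varepsilon\mu(X)=\int_{|X-Y|<\varepsilon}\frac{d|\mu|(Y)}{|X-Y|^2}.
$$

**Lemma 1.** *There is $\sigma>0$ such that, for all $\mu=[\theta,\omega]\in E$ and $0<\varepsilon\le1$,*

$$
\|N_\infty[\theta,0]\|_{L^{3p/2}(\mathbb R^3)}\le C\|\theta\|_p,\qquad
\|N_\infty[0,\omega]\|_{L^{3q/(3-q)}(\mathbb R^3)}\le C\|\omega\|_q,\tag{6}
$$

$$
\|N_\infty\mu\|_{L^2(B)}\le C_B\|\mu\|,\tag{7}
$$

$$
\|N_\varepsilon\mu\|_{L^2(B)}\le C_B\,\varepsilon^\sigma\|\mu\|.\tag{8}
$$

*Proof.* The second bound in (6) is (4) with $d=3$ and $\alpha=1$. For the first, let $b=3p/2$. For $s>0$, the $L^b(dz)$ norm of $(z^2+s^2)^{-1}$ is $c\,s^{1/b-2}$. Minkowski's inequality therefore gives

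$$
\|N_\infty[\theta,0](\cdot,x)\|_{L^b(dz)}\le C\int_{\mathbb R^2}|x-y|^{1/b-2}\,|\theta(y)|\,dy .
$$

Now apply (4) with $d=2$ and $\alpha=1/b$, noting that $1/b=1/p-1/(2b)$.

Let $r=\min\{3p/2,\,3q/(3-q)\}$. The conditions $p>4/3$ and $q>6/5$ say exactly that $r>2$. By (6),

$$
\|N_\varepsilon\mu\|_{L^r(B)}\le\|N_\infty\mu\|_{L^r(B)}\le C_B\|\mu\|,
$$

which gives (7). Since $\int_{|X|<\varepsilon}|X|^{-2}dX=4\pi\varepsilon$, Fubini's theorem gives $\|N_\varepsilon\mu\|_{L^1(B)}\le C_B\,\varepsilon\|\mu\|$. Interpolating between $L^1$ and $L^r$ gives (8). ∎

**The field of a measure.** For $\mu\in E$, let $v=K*\mu$. By (7) this integral converges absolutely almost everywhere, and $v\in L^2_{\rm loc}(\mathbb R^3)$. By Fubini's theorem, $\operatorname{curl}v=0$ and $-\operatorname{div}v=\mu$. Thus $v$ is a gradient, and

$$
\int_{\mathbb R^3}v\cdot\nabla\phi=\langle\mu,\phi\rangle:=\int\phi\,d\mu\tag{9}
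$$

for $\phi\in C_c^\infty(\mathbb R^3)$. By mollification, (9) also holds for compactly supported Lipschitz $\phi$.

Let $\mathcal T$ be the space of functions $\phi(z,x)=\varphi(|z|,x)$ with $\varphi\in C_c^\infty(\mathbb R^3)$. Such a $\phi$ and all its horizontal derivatives are Lipschitz. Hence

$$
Q(v,\phi):=\int_{\mathbb R^3}v\cdot(v^\perp\cdot\bar\nabla)\nabla\phi
$$

is well defined. For any fields $v,w\in L^2_{\rm loc}$ and any $B\supset\operatorname{supp}\phi$,

$$
|Q(v,\phi)-Q(w,\phi)|\le C_\phi\int_B(|v|+|w|)\,|v-w|.\tag{10}
$$

For both $v=K*\mu$ and $\nabla\phi$, the vertical component is odd in $z$ and the horizontal components are even. So $\int_{\mathbb R^3}v\cdot\nabla\phi$ and $Q(v,\phi)$ are twice the corresponding integrals over $H$. In particular, (9) shows that $v=K*[\theta,\omega]$ satisfies (1).

**The mollified field.** For $v=K*\mu$ and $0<\varepsilon\le1$, let $w=\rho_\varepsilon*v$. Then

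$$
|v|,\,|w|\le N_\infty\mu,\qquad |v-w|\le N_\varepsilon\mu,\qquad \|w\|_\infty\le C\varepsilon^{-3/2}\|\mu\|.\tag{11}
$$

The first two bounds follow from (5). The third follows from the Cauchy–Schwarz inequality and (7) on unit balls.

**Lemma 2.** *If $\mu_n\rightharpoonup\mu$ weakly in $E$, then $K*\mu_n\to K*\mu$ in $L^2_{\rm loc}(\mathbb R^3)$.*

*Proof.* Fix $\varepsilon$. By the last bound in (11), the linear map $\mu\mapsto(\rho_\varepsilon*K*\mu)(X)$ is bounded on $E$, uniformly in $X$. So $\rho_\varepsilon*K*\mu_n\to\rho_\varepsilon*K*\mu$ pointwise and boundedly, hence in $L^2(B)$. By the second bound in (11),

$$
\limsup_{n\to\infty}\|K*\mu_n-K*\mu\|_{L^2(B)}\le\sup_n\|N_\varepsilon\mu_n\|_{L^2(B)}+\|N_\varepsilon\mu\|_{L^2(B)} .
$$

Let $\varepsilon\to0$ and use (8). ∎

## 3. One time step

Given $\mu=[\theta,\omega]\in E$ and $0<\varepsilon\le1$, put

$$
v=K*\mu,\qquad w=\rho_\varepsilon*v,\qquad u=\rho_\varepsilon*w^\perp,\qquad \tau=\varepsilon^5 .
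$$

The field $u$ is smooth, horizontal and even in $z$. It is divergence free, as is every field of the form $(\nabla h)^\perp$. By (11),

$$
\|u\|_\infty\le C\varepsilon^{-3/2}\|\mu\|,\qquad\|\nabla u\|_\infty\le C\varepsilon^{-5/2}\|\mu\|.
$$

The flow $\Phi_s$ of this time-independent field therefore exists for all $s$. It commutes with the reflection $z\mapsto-z$, and it maps each horizontal plane onto itself preserving area. Define

$$
S_\varepsilon\mu=[\theta\circ\Phi_{-\tau},\ \omega\circ\Phi_{-\tau}],
\qquad\text{so that}\qquad
\langle S_\varepsilon\mu,\phi\rangle=\langle\mu,\phi\circ\Phi_\tau\rangle .
$$

The map $S_\varepsilon$ preserves every Lebesgue norm of $\theta$ and of $\omega$.

**Lemma 3.** *Given $\phi\in\mathcal T$ and $M>0$, there are a ball $B$ and a constant $C$ such that, whenever $\|\mu\|\le M$ and $0<\varepsilon\le1$,*

$$
\big|\langle S_\varepsilon\mu-\mu,\phi\rangle-\tau\,Q(K*\mu,\phi)\big|\le C\tau\big(\varepsilon+\|N_\varepsilon\mu\|_{L^2(B)}\big).\tag{12}
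$$

*Proof.* Since $\tau\|u\|_\infty\le CM$, we can fix a ball $B$, independent of $\mu$ and $\varepsilon$, containing all points within distance $1+\tau\|u\|_\infty$ of $\operatorname{supp}\phi$. Trajectories are horizontal, so Taylor's formula for $s\mapsto\phi\circ\Phi_s$ involves only horizontal derivatives of $\phi$. It gives

$$
|\phi\circ\Phi_\tau-\phi-\tau\,u\cdot\bar\nabla\phi|
\le C\tau^2\|u\|_\infty\big(\|u\|_\infty+\|\nabla u\|_\infty\big)\mathbf 1_B
\le C\tau\varepsilon\,\mathbf 1_B .
$$

Since $|\mu|(B)\le C$, it remains to compare $\langle\mu,u\cdot\bar\nabla\phi\rangle$ with $Q(v,\phi)$.

The field $w$ is a smooth gradient, so $(w\cdot\nabla)w=\frac12\nabla|w|^2$. Also $-\operatorname{div}w=\rho_\varepsilon*\mu$. Integrating by parts,

$$
\begin{aligned}
\int(\rho_\varepsilon*\mu)\,w^\perp\cdot\bar\nabla\phi
&=\int w\cdot\nabla\big(w^\perp\cdot\bar\nabla\phi\big)\\
&=Q(w,\phi)+\frac12\int\big(\nabla|w|^2\big)^\perp\cdot\bar\nabla\phi
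=Q(w,\phi).
\end{aligned}\tag{13}
$$

The last equality holds because $(\nabla|w|^2)^\perp$ is horizontal and divergence free. By (13) and the definition of $u$,

$$
\langle\mu,u\cdot\bar\nabla\phi\rangle-Q(w,\phi)
=\int_B\int\rho_\varepsilon(X-Y)\,w^\perp(X)\cdot\big(\bar\nabla\phi(Y)-\bar\nabla\phi(X)\big)\,d\mu(Y)\,dX .
$$

Now $\bar\nabla\phi$ is Lipschitz, and $|X|\rho_\varepsilon(X)\le C|X|^{-2}\mathbf 1_{|X|<\varepsilon}$. So the right side is at most $C\int_B|w|\,N_\varepsilon\mu$ in absolute value. Combining this with (10), (11) and (7), we obtain

$$
|\langle\mu,u\cdot\bar\nabla\phi\rangle-Q(v,\phi)|
\le C\int_B(N_\infty\mu)(N_\varepsilon\mu)
\le C\|N_\varepsilon\mu\|_{L^2(B)} .
$$

This proves (12). ∎

## 4. The construction

**Proposition 4.** *Let $\mu_0=[\theta_0,\omega_0]\in E$ and $f=[f_\nu,f_L]\in L^1_{\rm loc}([0,\infty);E)$. There is a weakly continuous curve $\mu=[\theta,\omega]:[0,\infty)\to E$ with $\mu(0)=\mu_0$ such that*

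$$
\langle\mu(t)-\mu_0,\phi\rangle=\int_0^t\big(Q(K*\mu(s),\phi)+\langle f(s),\phi\rangle\big)\,ds\tag{14}
$$

*for all $t\ge0$ and $\phi\in\mathcal T$. Moreover, for all $t\ge0$ and $1\le a\le\infty$,*

$$
\|\theta(t)\|_a\le\|\theta_0\|_a+\int_0^t\|f_\nu\|_a\,ds,\qquad
\|\omega(t)\|_a\le\|\omega_0\|_a+\int_0^t\|f_L\|_a\,ds,\tag{15}
$$

*where the right sides may be infinite.*

*Proof.* For $0<\varepsilon\le1$ and $\tau=\varepsilon^5$, define

$$
\boxed{\ \mu_{k+1}=S_\varepsilon\mu_k+\int_{k\tau}^{(k+1)\tau}f(s)\,ds\ }\qquad(k=0,1,2,\dots),\tag{16}
$$

and set $\mu^\varepsilon(t)=\mu_k$ for $k\tau\le t<(k+1)\tau$. Since $S_\varepsilon$ preserves Lebesgue norms, Minkowski's inequality shows that $\mu^\varepsilon$ satisfies (15). In particular, $\|\mu^\varepsilon(t)\|$ is bounded on each interval $[0,T]$, uniformly in $\varepsilon$.

Fix $\phi\in\mathcal T$ and sum (12) over the steps completed by time $t\le T$. This gives, as $\varepsilon\to0$,

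$$
\langle\mu^\varepsilon(t)-\mu_0,\phi\rangle=\int_0^t\big(Q(K*\mu^\varepsilon(s),\phi)+\langle f(s),\phi\rangle\big)\,ds+o(1).\tag{17}
$$

Indeed, there are at most $T/\tau$ completed steps, so by (8) their total error is $O(\varepsilon+\varepsilon^\sigma)$. By (7), the integrand is bounded by the fixed integrable function $C(1+\|f(s)\|)$, so the last, incomplete step contributes $o(1)$. The same bound shows that the integrals in (17) are uniformly bounded and equicontinuous in $t\in[0,T]$.

The space $\mathcal T$ separates the points of $E$. Since $E^*$ is separable, so does some countable subset $\mathcal T_0\subset\mathcal T$. By the Arzelà–Ascoli theorem and a diagonal argument, there is a sequence $\varepsilon\to0$ along which $\langle\mu^\varepsilon(t),\phi\rangle$ converges for all $t\ge0$ and $\phi\in\mathcal T_0$, with limit continuous in $t$.

A bounded sequence in the reflexive space $E$ whose pairings with $\mathcal T_0$ converge has exactly one weak cluster point, so it converges weakly. Hence $\mu^\varepsilon(t)\rightharpoonup\mu(t)$ for every $t$. For the same reason, $t\mapsto\mu(t)$ is weakly continuous.

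By Lemma 2 and (10), $Q(K*\mu^\varepsilon(s),\phi)\to Q(K*\mu(s),\phi)$ for every $s$ and every $\phi\in\mathcal T$. Dominated convergence in (17) gives (14). The bounds (15) pass to the limit because each $L^a$ norm is a supremum of pairings with functions in $C_c$. ∎

## 5. Proof of Theorem 1

**The case $p<\infty$, $q<3$.** Take $\mu$ from Proposition 4, and let $v=K*\mu$ and $\nabla F=K*f$. By Section 2 these fields are gradients with the required Laplacians and Neumann data. By Lemma 2, $v\in C([0,\infty);L^2_{\rm loc}(\mathbb R^3))$.

Given $\varphi\in C_c^\infty(\mathbb R^4)$, let $\phi(t)=\varphi(t,|z|,x)$. Apply (14) at time $t$ with the test function $\partial_t\phi(t)\in\mathcal T$, and integrate over $t>0$. Since $\int_s^\infty\partial_t\phi\,dt=-\phi(s)$, Fubini's theorem gives

$$
\int_0^\infty\big(\langle\mu,\partial_t\phi\rangle+Q(v,\phi)+\langle f,\phi\rangle\big)\,dt+\langle\mu_0,\phi(0)\rangle=0 .
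$$

By (9) and the symmetry in $z$, this is (2) multiplied by two. The bound (3) follows from (15) and (6), applied to

$$
v=K*[\theta,0]+K*[0,\omega].
$$

**The case $p=\infty$ or $q=3$.** Put $p_1=p$ if $p<\infty$, and $p_1=\max\{\tilde p,2\}$ otherwise. Put $q_1=q$ if $q<3$, and $q_1=\tilde q$ otherwise. By interpolation, the data and the forcing satisfy the hypotheses for $(p_1,q_1)$. The previous case gives a weak solution, and (15) gives the required bounds on $\|\theta(t)\|_p$ and $\|\omega(t)\|_q$.

A summand of $v$ whose exponent in (3) is finite is still bounded by (6). A summand whose exponent is infinite has the form $K*m$, where

$$
|m|(B)\le AR^2\quad\text{for every ball $B$ of radius $R$}.
$$

Here $A=2\pi\|\theta\|_\infty$ if $m=[\theta,0]$, and $A=C\|\omega\|_3$ if $m=[0,\omega]$. It remains to show that $\|K*m\|_{BMO}\le CA$.

Fix $B=B(X_0,R)$. Let $m'$ be the restriction of $m$ to $B(X_0,2R)$, and let $m''=m-m'$. Then

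$$
\int_B|K*m'|\le 4AR^2\int_{|X|<3R}|K|\,dX=12AR^3 .
$$

The integral $K*m''$ converges absolutely at almost every point of $B$, hence at every point, since the distances from points of $B$ to a point outside $B(X_0,2R)$ are comparable. As $|\nabla K(X)|\le C|X|^{-3}$, summing over dyadic shells gives, for $X\in B$,

$$
|K*m''(X)-K*m''(X_0)|\le CR\sum_{j\ge1}\frac{A\,(2^{j+1}R)^2}{(2^jR)^3}\le CA .
$$

So the mean oscillation of $K*m$ on $B$ is at most $CA$. Restricting to $H$ gives (3). This completes the proof of Theorem 1. ∎

## 6. The critical exponents: proof of Theorem 2

By the reduction in Section 5, we may assume $4/3\le p<\infty$ and $6/5\le q<3$. Now $r\ge2$, so (6), (7) and Lemma 3 are unchanged. Only (8) is lost. It was used in Lemma 2 and in (17), and both uses require only that

$$
\lim_{\delta\to0}\ \sup_{m\in\mathcal A_T}\|N_\delta m\|_{L^2(B)}=0\qquad\text{for all }T\text{ and }B,\tag{18}
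$$

where $\mathcal A_T$ is the weak closure in $E$ of $\{\mu^\varepsilon(t):0<\varepsilon\le1,\ 0\le t\le T\}$.

To prove (18), fix $\eta>0$ and write $\|[\theta,\omega]\|_*=\|\theta\|_2+\|\omega\|_2$. By density, we can split $\mu_0=\mu_0'+\mu_0''$ and $f=f'+f''$ so that

$$
L:=\|\mu_0'\|_*+\int_0^T\|f'\|_*\,ds<\infty,\qquad \|\mu_0''\|+\int_0^T\|f''\|\,ds\le\eta .
$$

Keep the flows computed from the full sequence $(\mu_k)$. With these flows fixed, the recursion (16) is linear in $(\mu_0,f)$. Hence, for $t\le T$, we have $\mu^\varepsilon(t)=m'+m''$ with $\|m'\|_*\le L$ and $\|m''\|\le\eta$.

The elements of $E$ admitting such a splitting form a weakly closed set, since it is the sum of a weakly closed set and a weakly compact one. So every $m\in\mathcal A_T$ splits in this way. Apply (8) with exponents $(2,2)$ to $m'$, for which $r=3$ and $\sigma=1/4$, and apply (7) to $m''$. This gives

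$$
\|N_\delta m\|_{L^2(B)}\le C_B\big(L\delta^{1/4}+\eta\big).
$$

Letting $\delta\to0$ and then $\eta\to0$ proves (18). ∎

## References

[A] D. R. Adams, *A note on Riesz potentials*, Duke Math. J. 42 (1975), 765–778.

[B] F. P. Bretherton, *Critical layer instability in baroclinic flows*, Quart. J. Roy. Meteorol. Soc. 92 (1966), 325–334.

[CIN] P. Constantin, M. Ignatova and Q.-H. Nguyen, *Weak solutions for inviscid SQG with Lorentz data*, arXiv:2607.24500.

[D] J.-M. Delort, *Existence de nappes de tourbillon en dimension deux*, J. Amer. Math. Soc. 4 (1991), 553–586.

[DLP] L. De Rosa, M. Latocca and J. Park, *Global existence, Hamiltonian conservation and vanishing viscosity for the surface quasi-geostrophic equation*, arXiv:2509.01268.

[DY] L. De Rosa and U. K. Yuzbasioglu, *Hamiltonian compactness and dissipation for the generalized SQG equation in the inviscid limit*, arXiv:2604.19732.

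[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[M] F. Marchand, *Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$*, Comm. Math. Phys. 277 (2008), 45–67.

[N] M. D. Novack, *On the weak solutions to the 3D inviscid quasi-geostrophic system*, arXiv:1709.10495.

[NV1] M. D. Novack and A. F. Vasseur, *Global in time classical solutions to the 3D quasi-geostrophic system for large initial data*, arXiv:1610.04764.

[NV2] M. D. Novack and A. F. Vasseur, *The inviscid three dimensional quasi-geostrophic system on bounded domains*, Arch. Ration. Mech. Anal. 235 (2020), 973–1010.

[PV] M. Puel and A. F. Vasseur, *Global weak solutions to the inviscid 3D quasi-geostrophic equation*, arXiv:1412.4522.

[R] S. Resnick, *Dynamical problems in non-linear advective partial differential equations*, Ph.D. thesis, University of Chicago, 1995.

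[S] S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995), 1077–1104.
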